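\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[$U_3(4)$ over $\Q(t)$ by hand]{The regular realization of $U_3(4)$ over $\Q$, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12F12; Secondary 14H30, 14H57}
\keywords{inverse Galois problem, unitary group, Hurwitz curve, Belyi map}

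\begin{document}

\begin{abstract}
Shaska proved, with extensive machine computation, that $\Q(t)$ has a regular Galois
extension with group $U_3(4)$ and four branch points of orders $2,2,3,3$, and that it is
unique up to a change of coordinate. We prove the full theorem by hand. The braid action
comes from three linear recurrences over $\F_{16}$. The monodromy of the relevant Belyi
map is forced by its real locus and two further paths.
\end{abstract}

\maketitle

\section{Introduction}

A Galois extension of $\Q(t)$ is regular if it contains no irrational algebraic number.
Constructing such extensions is the standard approach to the inverse Galois problem for a
simple group. The group $G=U_3(4)$, of order $62400$, was one of the smallest open cases in
Zywina's survey \cite{Zy} until Shaska \cite{Sh} settled it. Here we give a simpler proof
of his main theorem.

That result is Theorem~\ref{thm:main} below. It provides a regular $G$-extension of $\Q(t)$
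with inertia of order two at the roots of $17371t^2+78732t+4854074$, with inertia of order
three at the roots of $t^2+131$, and with no other ramification. It also says that, up to
$\operatorname{PGL}_2(\Q)$, no other regular $G$-extension has four branch points of orders
$2,2,3,3$.

\subsection*{The idea}
The covers of this type, taken modulo M\"obius transformations and $\Out(G)$, form a curve
of genus two with a Belyi map of degree $39$. The difficulty is to prove that an explicit
candidate $(C,\Phi)$ is this Belyi pair. For this one must compute two monodromies and
compare them.

On the side of the group, the inner products of two vectors are coordinates on the Nielsen
class, and the braids act on them by one-line formulas. On the side of the curve, all four
poles of $\Phi$ are real, so a sign chart gives part of the monodromy. We obtain two more
values of the monodromy by following two paths. The rest is forced, because the local
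monodromy at one branch point is an involution.

The covers of $C$ which decide rationality need no monodromy computation of their own. The
rational $2$-torsion of the Jacobian leaves few possibilities for them, and two cusps make
the choice.

\subsection*{The two proofs compared}
In \cite{Sh} the Nielsen class is computed with GAP. Three covers, of degrees $39$, $78$
and $156$, are then identified by about $26000$ steps of continuation in ball arithmetic. A
second proof there, of existence only, follows the $65$ roots of a polynomial with
coefficients of up to $193$ digits.

None of this is needed here, nor are the group $U_3(4).2$ and the conic of \cite{Sh}. Our
calculations are a table of twenty rows, some estimates in one real variable, and
identities between printed functions on $C$. Only one identity, \eqref{eq:belyi}, is long
to check. We quote the existence of Hurwitz spaces, Atlas data on $G$, the rational points
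of an elliptic curve of conductor $15$, and classical field theory. No statement of
\cite{Sh} is assumed. We do not rederive its polynomial of degree $65$, which is not part
of the main theorem.

\subsection*{Related work}
The only earlier proof known to us is that of \cite{Sh}, and the framework is taken from
it. This includes the ramification type, the curve $C$ with its Belyi map and its point
$Q$, the elliptic quotient, the shape of the Kummer generator in Section~\ref{sec:hur}, and
the use of cusps to fix twists. What is new is the determination of the two monodromies and
the removal of the other continuations. Inner products serve as coordinates for braid
actions on reflections in \cite{Bo}. The action of complex conjugation on branch cycles is
classical; see \cite{DF}. For certified path tracking of Belyi maps in general, see
\cite{GV}.

\subsection*{Organization}
Section~\ref{sec:pre} sets up the Hurwitz curves. Sections~\ref{sec:braid}
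and~\ref{sec:belyi} compute the two monodromies. Section~\ref{sec:hur} finds the rational
points, Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:found} records the
origin of the formulas.

\section{Preliminaries}\label{sec:pre}

\subsection{The group}
Let $\langle\ ,\ \rangle$ be a nondegenerate Hermitian form on $\F_{16}^3$, linear in the
first variable, with conjugation $\bar z=z^4$. Its isometry group is $G\times\mu_5$, where
$G=\operatorname{SU}_3(4)$ has trivial centre. We use the following facts \cite{Atlas}.
\begin{itemize}
\item The involutions form one class. They are the transvections
$z\mapsto z+\langle z,v\rangle v$, where $v\ne0$ is isotropic and is determined up to $\mu_5$.
\item The elements of order three form one class. They are the elements of trace $0$.
\item Elements of orders $15,13,10$ have centralizers of orders $15,13,20$.
\item The maximal subgroups have orders $960,300,150,39$.
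\item $\Out(G)$ is cyclic of order four, generated by the map $\varphi$ which squares the
matrix entries.
\end{itemize}

\subsection{Hurwitz curves}
A \emph{cover} will be a connected Galois cover of $\mathbf P^1$, together with an
identification of its group with $G$, which has four branch points of orders $2,2,3,3$.
Since $Z(G)=1$, covers have no automorphisms, and they have a fine moduli space over $\Q$
which is finite \'etale over the space of branch points \cite{FV}, \cite[Ch.~10]{Vo}. In
particular, a cover over $\Qb$ which is isomorphic to all its Galois conjugates has a
unique model over $\Q$.

Let $\MM$ be the smooth projective curve over $\Q$ obtained by fixing the branch points at
$(\chi,1,0,\infty)$, in this order. We do not assume it connected. Any cover with labelled
branch points gives a point of $\MM$ after a M\"obius transformation. The four-group
$K=\langle\rho,\iota\rangle$ of relabellings acts on $\MM$ and commutes with $\Out(G)$. Here
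$\rho$ exchanges the two points of order two and inverts $\chi$, while $\iota$ exchanges the
points of both pairs and fixes $\chi$. Put
\[
\BB=\MM/\langle\rho\rangle,\qquad \HH=\MM/K,\qquad \CC=\BB/\Out(G),\qquad \nu=\chi+\chi^{-1}.
\]
The map $\nu\colon\BB\to\mathbf P^1$ is unramified outside $2,-2,\infty$.

For $0<\chi<1$ take standard branch cycles $b,a,a',b'$ at $0,\chi,1,\infty$. A fibre of
$\nu$ is then the set of conjugacy classes of generating triples $(a,a',b)$, of orders
$2,2,3$, with $\tr(baa')=0$. Since $\nu-2=(\chi-1)^2/\chi$, a small circle about $\nu=2$
gives a half twist of $\chi$ and $1$. A large circle, run in the same direction, gives a
full twist of $0$ and $\chi$ in the opposite sense. These act by
\[
\beta_0(a,a',b)=(aa'a,\,a,\,b),\qquad \beta_\infty(a,a',b)=(a,\,ca'c^{-1},\,b),\qquad c=ba .
\]
The monodromy at $\nu=-2$ is the involution
\[
\beta_1=\beta_0\beta_\infty^{-1}\colon\ (a,a',b)\mapsto(a',\,bab^{-1},\,b).
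\]
The opposite orientation convention inverts both $\beta_0$ and $\beta_\infty$. This is
immaterial, because the pair found below is conjugate to the pair of inverses.

The poles of $\nu$ on $\BB$ are the cycles of $\beta_\infty$, so each has a well-defined
class $[c]$. The next lemma is Fried's branch cycle argument applied at a node; compare
\cite[Lem.~2.8]{Vo} and \cite[Lem.~3.2]{Sh}.

\begin{lemma}\label{lem:cusp}
The involution $\iota$ replaces the class $[c]$ of a pole by $[c^{-1}]$. An element
$\sigma\in\Gal(\Qb/\Q)$ replaces it by $[c^{m}]$, where $m$ is the inverse of the cyclotomic
character at $\sigma$.
\end{lemma}

\begin{proof}
The poles correspond to the points of $\MM$ over $\chi=0$, and $c$ is the monodromy along a
circle $|\chi|\ll|t|\ll1$. The map $t\mapsto\chi/t$, which induces $\iota$, reverses such a
circle.

A branch of $\MM$ at $\chi=0$ gives a cover over the field of Puiseux series in $\chi$ over
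$\Qb$. Embed its function field in the algebraically closed field of Puiseux series in
$\chi$ whose coefficients are Puiseux series in $t$ over $\Qb$. This is expansion in the
region $|\chi|\ll|t|\ll1$, so $c$ is induced by the automorphism
$\lambda\colon t^{1/n}\mapsto e^{2\pi i/n}t^{1/n}$. Letting $\sigma$ act on coefficients, we
have $\sigma^{-1}\lambda\sigma=\lambda^m$.
\end{proof}

\section{The braid action}\label{sec:braid}

We use $39$ labels $n_k$, with $n\in\{1,10,13,15\}$ and $k\in\Z/n$. For $X=n_k$ we write
$X\pm1=n_{k\pm1}$ and $-X=n_{-k}$.

\begin{proposition}\label{prop:braid}
The fibre of $\nu$ on $\CC$ can be labelled so that $\beta_\infty X=X+1$ and the cycles of
$\beta_0$ are
\begin{gather*}
(15_0),\quad(13_0),\quad(15_1,13_{-4},10_0,13_4,15_{-1}),\\
(13_1,10_4,10_5,10_{-4},13_{-1}),\quad(15_7,1_0,15_{-7},13_6,13_{-6}),\\
(15_6,13_{-5},15_2,10_3,13_2),\quad(10_2,15_3,15_4),\quad(13_3,10_1,15_5),
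\end{gather*}
together with the last three cycles negated and read backwards. Moreover:
\begin{enumerate}
\item[(a)] $\BB\to\CC$ has degree four. Its inertia groups have order two at the five
simple zeros of $\nu+2$. They are trivial elsewhere, except possibly at the simple pole.
\item[(b)] For $n=10,13$, the four points of $\BB$ over the pole of order $n$ have as their
classes $[c]$ the four classes of elements of order $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v,v'$ be the vectors of $a,a'$, and put
\[
p=\tr(ab)=\langle bv,v\rangle,\qquad q=\tr(a'b),\qquad \xi_j=\langle v',b^jv\rangle\quad(j\in\Z/3).
\]
Expanding $\tr(aa'b)=0$ gives $q=p+\xi_0\bar\xi_1$.

The operator $1+b+b^2$ is the orthogonal projection onto the fixed line of $b$. If
$p\in\F_4$, then $\langle(1+b+b^2)v,v\rangle=p+\bar p=0$, so $v$ is orthogonal to this line.
Hence a generating triple cannot have both $p$ and $q$ in $\F_4$. As $\beta_1$ exchanges $p$
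and $q$, it suffices to list the triples with $p\notin\F_4$.

In that case the Gram matrix of $v,bv,b^2v$ depends only on $p$, and its determinant
$p^3+\bar p^3$ is nonzero. So each such $p$ comes from exactly one pair $(a,b)$ up to
conjugacy, and this pair has trivial centralizer. The triple is then determined by the
symbol $(p;\xi_0,\xi_1,\xi_2)$, with $\xi$ taken modulo $\mu_5$. The map $\varphi$ squares
all entries of a symbol. Since $\beta_1$ sends $(v,v')$ to $(v',bv)$, it acts by
\begin{equation}\label{eq:symbol}
(p;\xi_0,\xi_1,\xi_2)\mapsto(q;\bar\xi_1,\bar\xi_0,\bar\xi_2).
\end{equation}

Fix $(a,b)$. If $\tr(ca')=0$, then $(a',ca')$ is another pair with the same $p$. It is
conjugate to $(a,b)$ by a unique element, and that element centralizes $c$. Thus the
possible $a'$ form one regular orbit of $C_G(c)$, namely the orbit of $a$.

Let $\alpha\in\F_{16}$ satisfy $\alpha^4=\alpha+1$. Modulo $\varphi$ we may take
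$p=\alpha,\alpha^7,\alpha^3$. The minimal polynomial of $c$ is $X^3+pX^2+\bar pX+1$, and $c$
has order $n=15,13,10$ respectively. For $n=15,13$ the vectors $v'$ are therefore the
$c^kv$. For $n=10$ they are the $c^kv$ and the $c^khv$, where $h=\alpha^5+\alpha^{10}c^5$ is
a second transvection with the same centre as $c^5$. In this case the $c^kv$ give no
generating triples: the pair $(a,b)$ is realized by monomial matrices, with
$v=(1,\alpha^{\pm3},0)$ in an orthonormal basis which $b$ permutes.

Put $h=1$ for $n=15,13$, and let $n_k$ be the triple with $v'=c^khv$. Then
$\beta_\infty n_k=n_{k+1}$. The numbers $u_k=\langle c^khv,v\rangle$ satisfy
\[
u_{k+1}=pu_k+\bar pu_{k-1}+u_{k-2},\qquad u_{-k}=\bar u_k .
\]
The initial values $(u_0,u_1)$ are $(0,p)$ for $n=15,13$, and $(\alpha^{10},\alpha^9)$ for
$n=10$. The symbol of $n_k$ has $\xi=(u_k,\,u_{k-1},\,u_{k+1}+pu_k)$.

This gives Table~\ref{tab}, whose last columns follow from \eqref{eq:symbol}. The symbol of
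$n_{1-k}$ is $(p;\bar\xi_1,\bar\xi_0,\bar\xi_2)$. So $k\mapsto1-k$ commutes with $\beta_1$
and supplies the remaining rows. Only $15_8$ has $q\in\F_4$; we call its image $1_0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccc@{\qquad\quad}cccc}
\toprule
 & $q$ & $\xi$ & $\beta_1$ & & $q$ & $\xi$ & $\beta_1$\\
\midrule
$15_1$&1&$1,*,4$&$15_0$ & $13_3$&1&$6,2,9$&$15_6$\\
$15_2$&7&$10,1,5$&$13_{-4}$ & $13_4$&3&$10,6,10$&$10_1$\\
$15_3$&12&$3,10,7$&$10_3$ & $13_5$&1&$4,10,14$&$15_{-1}$\\
$15_4$&4&$3,3,6$&$15_4$ & $13_6$&8&$10,4,4$&$15_{-6}$\\
$15_5$&3&$12,3,4$&$10_2$ & $13_7$&13&$10,10,5$&$13_7$\\
$15_6$&7&$11,12,9$&$13_3$ & $10_1$&7&$9,10,10$&$13_4$\\
$15_7$&14&$8,11,11$&$13_{-5}$ & $10_2$&1&$3,9,7$&$15_5$\\
$15_8$&0&$2,8,0$&$1_0$ & $10_3$&4&$10,3,7$&$15_3$\\
$13_1$&7&$7,*,13$&$13_0$ & $10_4$&14&$5,10,4$&$13_2$\\
$13_2$&9&$2,7,5$&$10_4$ & $10_5$&12&$5,5,4$&$10_5$\\
\bottomrule
\end{tabular}
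\medskip
\caption{The entries are exponents of $\alpha$, and $*$ stands for $0\in\F_{16}$. One may
double all exponents of a symbol, or add $3$ to the three exponents of $\xi$.}\label{tab}
\end{table}

The cycles of $\beta_0X=\beta_1(X+1)$ are now read off. The $39$ labels form one braid
orbit. The triple $13_0$ generates $G$, because no maximal subgroup has order divisible by
$26$. Hence all $39$ triples generate.

The group $\Out(G)$ acts freely on classes of generating triples, so $\BB\to\CC$ has degree
four. In each triple $aa'$ has order $1$, $3$ or $5$. So $\beta_0$ has odd order, and there
is no inertia over $\nu=2$. The involution $\beta_1$ fixes five labels. These have
$q=\bar p$, so $\beta_1$ acts on the triples above them as $\varphi^2$. Finally,
$\beta_\infty$ preserves $p$, while $\varphi$ permutes the four conjugates of a
$p\notin\F_4$ freely. This proves (a) and (b).
\end{proof}

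\section{The Belyi map}\label{sec:belyi}

\subsection{The curve \texorpdfstring{$C$}{C} and the function \texorpdfstring{$\Phi$}{Phi}}
Let $C$ be the curve $y^2=f_1f_2f_3$ of genus two, where
\begin{gather*}
f_1=5x^2-2x+1,\qquad f_2=5x^2-5x+1,\qquad f_3=x^2-x+1 .
\end{gather*}
We also need $g_2=2x^2-2x+1$ and $g_5=250x^5-250x^4+75x^3-15x+1$. Let $P_{10}$ and $P_{15}$
be the points at infinity at which $y/x^3$ equals $5$ and $-5$. Put
\[
P_1=(0,1),\quad P_{13}=(\tfrac14,-\tfrac{13}{64}),\quad Z_0=(0,-1),\quad Z_1=(1,-2),\quad Q=(1,2).
\]
Consider the functions
\begin{align*}
L_1&=y+5x^3-6x^2+2x+1, & L_2&=5(5x+2)y+125x^4-100x^3+50x^2-15x-8,\\
L_3&=y+(5x-1)f_3, & L_4&=(2x-1)y+8x^4-19x^3+14x^2-6x+1 .
\end{align*}
Their norms to $\Q(x)$ give their divisors, as follows. The points $T,\bar T$ lie over the
roots of $g_2$, the $D_i$ over those of $g_5$, and $W,\bar W$ over those of $f_3$.
\[
\begin{array}{llll}
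 & \text{norm} & \text{zeros} & \text{poles}\\
L_1 & -12x(x-1)g_2 & Z_0+Z_1+T+\bar T & 3P_{10}+P_{15}\\
L_2 & -36g_5 & D_1+\dots+D_5 & 4P_{10}+P_{15}\\
L_3 & 4x(4x-1)f_3 & P_1+P_{13}+W+\bar W & 3P_{10}+P_{15}\\
L_4 & -36x^7(x-1) & 7P_1+Q & 4P_{10}+4P_{15}
\end{array}
\]
Define
\begin{equation}\label{eq:Phi}
\Phi=\frac{2^7}{3^{10}}\cdot\frac{f_3^8\,L_1^3L_2^5L_4^2}{x^2(x-1)^2L_3^{13}},
\qquad\text{with norm}\qquad
N=\frac{256}{27}\cdot\frac{(x-1)g_2^3f_3^3g_5^5}{(4x-1)^{13}} .
\end{equation}
This function has degree $39$, with a pole of order $n$ at each $P_n$. Its zeros are
$Z_0,Z_1$ of order one, $T,\bar T,W,\bar W$ of order three, and the $D_i$ of order five.
Substitution gives
\begin{equation}\label{eq:values}
\Phi(Q)=\frac{2^5\,61^5}{3^{19}},\qquad \Phi(Q)+4=\frac{2^2\,5^4\cdot131\cdot311^2}{3^{19}} .
\end{equation}
Logarithmic differentiation gives $w:=y\,\Phi'/\Phi=\frac12(yN'/N-R)$, where
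$R=9(x^2-2)+f_3\,(S_0-S_1)$ and
\[
S_0=16+\frac2x+\frac2{x-1}-\frac{13}{4x-1}+\frac{18x}{g_2},\qquad
S_1=\frac{25(50x^3-75x^2+30x-4)}{g_5}.
\]

\begin{lemma}
The map $\Phi$ is unramified outside $0,-4,\infty$, and its ramification indices over $-4$
are at most two.
\end{lemma}

\begin{proof}
Put
\begin{align*}
L_5={}&(125x^6+20x^4+93x^3+27x^2-7x+4)\,y\\
&+(625x^7-125x^6-100x^5+255x^4-10x^3-106x^2-19x+4)f_3 .
\end{align*}
Then
\begin{equation}\label{eq:belyi}
\Phi+4=\frac{L_3^2L_5\,w^2\,\Phi}{2f_3^2L_1L_2^3}.
\end{equation}
This identity can be verified by clearing denominators and expanding. By hand it is
shorter to differentiate, as we did. If $\Psi$ is the right side, then
$f_3L_1^2L_2^4\,(d\Psi/d\Phi-1)$ is a polynomial in $x,y$ with poles of order at most $24$
at $P_{10}$ and $8$ at $P_{15}$. Its five leading terms at $P_{10}$ cancel, and it vanishes
modulo $x^6(x^6-1)(x^2+1)$. With $28$ zeros and at most $27$ poles, it is zero. So
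$\Psi-\Phi$ is constant, and the values $w(Q)=7775/366$ and $L_5(Q)=1048$ show that the
constant is $4$.

At a point of index $m\ge2$ which is not a zero or a pole of $\Phi$, the function $w$
vanishes to order $m-1$. By \eqref{eq:belyi}, $\Phi=-4$ there and $m\ge2(m-1)$.
\end{proof}

\subsection{The real locus}
Call the $39$ components of $\Phi^{-1}(\mathbb C\setminus(-\infty,0])$ \emph{sheets}. Each
sheet ends at one zero and one pole. Suppose that along a path $\Phi$ crosses the negative
axis with increasing argument. The path then passes from a sheet $X$ to $\beta_0X$ if
$|\Phi|<4$, and to $\beta_\infty X$ if $|\Phi|>4$. This defines the monodromy of $\Phi$,
which we shall show to be that of Proposition~\ref{prop:braid}. We write $X\to Y$ for
$\beta_0X=Y$.

Since $g_5''=50x(10x-3)^2$, the polynomial $g_5$ has at most three real roots. It has one in
each of $(-\frac13,-0.3)$, $(0,0.1)$ and $(0.7,0.8)$. Let $D_1,D_2,D_3$ be the corresponding
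zeros of $L_2$; their $y$-coordinates have the signs $-,+,-$. The real locus of $C$ is a
single oval. It contains the points $(x_\pm,0)$, where $x_\pm=(5\pm\sqrt5)/10$. On it the
zeros and poles of $\Phi$, and the signs of $\Phi$ between them, are
\[
Z_1\overset{-}{\text{---}}D_3\overset{+}{\text{---}}P_{10}\overset{+}{\text{---}}D_1
\overset{-}{\text{---}}Z_0\overset{+}{\text{---}}P_{13}\overset{-}{\text{---}}D_2
\overset{+}{\text{---}}P_1\overset{-}{\text{---}}P_{15}\overset{+}{\text{---}}Z_1 .
\]
The arc $D_3P_{10}$ contains $(x_+,0)$ and $Q$. The arc $P_{13}D_2$ contains $(x_-,0)$.

Let $10_0,13_0,1_0,15_0$ be the sheets containing the arcs $D_3P_{10}$, $Z_0P_{13}$,
$D_2P_1$, $P_{15}Z_1$, and put $n_k=\beta_\infty^kn_0$. Then $10_5$ contains the arc
$P_{10}D_1$, and complex conjugation acts by $X\mapsto-X$. Since $\beta_0\beta_\infty^{-1}$
is an involution and conjugation reverses orientation,
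\begin{equation}\label{eq:rules}
X\to Y\quad\text{implies}\quad Y-1\to X+1\quad\text{and}\quad -Y\to-X .
\end{equation}

The only negative critical value is $-4$. So $\Phi$ is monotone on $P_{13}D_2$, and on each
of the other three negative arcs it turns back at a double point over $-4$. The four
negative arcs therefore give
\begin{equation}\label{eq:real}
\begin{aligned}
15_0\to15_0&\text{ at }Z_1, & 15_{-1}\to15_1&\text{ at }D_3,\\
13_0\to13_0&\text{ at }Z_0, & 13_{-1}\to13_1&\text{ at }D_1,\\
13_6\to13_{-6}&\text{ at }D_2, & 15_7\to1_0\to15_{-7}&\text{ at }D_2 .
\end{aligned}
\end{equation}

\subsection{Two paths}

\begin{lemma}\label{lem:path1}
We have $10_0\to13_4$.
\end{lemma}

\begin{proof}
Go from $P_{13}$ along the oval to $(x_-,0)$. Then follow $x_-\le x\le x_+$ with $y=i|y|$.
On this second part $|\Phi|^2=N$ and $-g_5=15x-1-25x^3(2f_2+1)$. For $x\le\frac12$ we have
$-g_5\ge15x-1-25x^3\ge\frac52$. For $x\ge\frac35$ we have $0<-g_5\le15x-1-15x^3\le4.76$.
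Hence
\begin{align*}
N&\ge\tfrac{256}{27}\cdot\tfrac12\,(\tfrac38)^3(\tfrac52)^5>16 &&(x\le\tfrac12),\\
N&\le\tfrac{256}{27}\cdot\tfrac25\,(\tfrac{12}{25})^3\,4.76^5/1.4^{13}<16 &&(x\ge\tfrac35).
\end{align*}

Measure $\arg\Phi$ about $P_{13}$ from the sheet $13_0$, so that it starts at $13\pi$.
Along the path $L_1$ and $L_3$ have positive real part. The function $L_2$ moves from the
negative to the positive axis through the upper half plane. The function $L_4$ starts
positive, passes through the lower half plane to a negative value at $x=\frac12$, and
returns to a negative value through the upper half plane. Thus
\[
\arg\Phi=13\pi+3\arg L_1+5(\arg L_2-\pi)-13\arg L_3+2\arg L_4
\]
ends at $6\pi$. For $\frac12\le x\le\frac35$ we have $0.43<|y|<0.56$ and the following
bounds.
\[
\begin{array}{c|cccc}
 & L_1 & L_2 & L_3 & L_4\\ \hline
\text{real part} & [1.11,1.13] & [-7.7,-4.4] & [1.12,1.52] & [-0.63,-0.375]\\
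\text{argument} & [20^\circ,27^\circ] & [107^\circ,129^\circ] & [15^\circ,27^\circ] & [-197^\circ,-180^\circ]
\end{array}
\]
So $1290^\circ\le\arg\Phi\le1611^\circ$ on this interval, which is within $(7\pi,9\pi)$.

The path therefore stays in $|\Phi|>4$ until $x=\frac12$, lies on the sheet $13_4$ for
$\frac12\le x\le\frac35$, and then stays in $|\Phi|<4$. It ends on $\beta_0^{-1}13_4$. Its
end point $(x_+,0)$ lies on $10_0$.
\end{proof}

\begin{lemma}\label{lem:path2}
We have $10_2\to15_3$.
\end{lemma}

\begin{proof}
The ray $x=e^{i\pi/3}/s$, $0<s\le1$, has two lifts. They join a zero of $f_3$, say $W$, to
$P_{10}$ and to $P_{15}$. Let $\theta_+(s)$ and $\theta_-(s)$ be continuous arguments of
$\Phi$ on them, measured from the sheets $10_2$ and $15_3$. Thus
\[
\theta_+(0)=10\cdot60^\circ-720^\circ=-120^\circ,\qquad
\theta_-(0)=15\cdot60^\circ-1080^\circ=-180^\circ .
\]
We show that $|\theta_\pm|<180^\circ$ for $s>0$, using
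$\Sigma=\theta_++\theta_-$ and $\Delta=\theta_+-\theta_-$.

If $F$ has a pole of order $m$ at $P_{10}$, let $F^\flat=F/x^m$ on the first lift. Write
$[X,Y]=X+\frac{\sqrt3}2iY$, and call $Y/X$ its slope. Then
\begin{gather*}
f_1^\flat=[5-s-\tfrac{s^2}2,\,2s-s^2],\qquad f_2^\flat=[5-\tfrac{5s}2-\tfrac{s^2}2,\,5s-s^2],\\
f_3^\flat=(1-s)[1+\tfrac s2,\,s],\qquad g_2^\flat=[2-s-\tfrac{s^2}2,\,2s-s^2],\\
g_5^\flat=[250-125s-\tfrac{75}2s^2+\tfrac{15}2s^4+\tfrac12s^5,\ 250s-75s^2-15s^4+s^5].
\end{gather*}
The arguments of these five numbers increase with $s$.

\emph{$\Sigma$ increases.} By \eqref{eq:Phi},
\[
\Sigma=-300^\circ+\arg(x-1)^\flat+3\arg g_2^\flat+3\arg f_3^\flat+5\arg g_5^\flat-13\arg(4x-1)^\flat .
\]
In units of $\sqrt3/2$, the derivatives of the first four arguments are at least
$1,1,\frac13,0$. That of the last is at most $\frac4{13}$. Hence $\Sigma'>0$.

\emph{$\Delta$ decreases.} We have $s\Delta'=\Im(R^\flat/y^\flat)$, and we treat the two
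terms of $R$ separately. Both $f_2^\flat$ and
\[
f_1^\flat f_3^\flat=(1-s)[5+\tfrac32s-\tfrac52s^2+\tfrac12s^3,\ 7s-s^2-s^3]
\]
have slope at least $s$. So $\arg[1,s]\le\arg y^\flat\le52^\circ$. The number
$(x^2-2)^\flat=[1+s^2,2s^2]$ has slope at most $s$, so $\Im((x^2-2)^\flat/y^\flat)\le0$.

The angle $\eta=\arg(y^\flat/f_3^\flat)$ lies in $[0,37^\circ]$. It remains to show that
$\Im\bigl(e^{-i\eta}(S_0-S_1)\bigr)<0$. The sum $\frac2x+\frac2{x-1}-\frac{13}{4x-1}$ has
real part greater than $-6$, and its imaginary part is
\[
-\tfrac{\sqrt3}2s\Bigl(2+\frac2{1-s+s^2}-\frac{52}{16-4s+s^2}\Bigr)\le0 .
\]
The term $18x/g_2$ has argument in $[-120^\circ,-60^\circ]$ and modulus $18s/|g_2^\flat|$,
where $|g_2^\flat|^2=(2-s)^2+s^2(1-s)^2$. Hence $\Re S_0>0$ and $\Im S_0\le-15s^2$. Next,
\begin{gather*}
|g_5^\flat|\ge\Re(e^{-i\pi/6}g_5^\flat)=\tfrac{\sqrt3}2(250-75s^2+s^5)>151,\\
|(50x^3-75x^2+30x-4)^\flat|=\bigl|[50-\tfrac{75}2s-15s^2+4s^3,\ 75s-30s^2]\bigr|<65 .
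\end{gather*}
So $|S_1|<11s^2$. Since $15\cos37^\circ>11$, we get $\Delta'<0$.

\emph{Values.} In each $L_j^\flat$ both the term in $y$ and the remaining polynomial lie in
the upper half plane. So principal arguments may be used in
\[
\theta_+=-120^\circ+8\arg f_3^\flat-2\arg(x-1)^\flat
+3\arg L_1^\flat+5\arg L_2^\flat-13\arg L_3^\flat+2\arg L_4^\flat .
\]
The arguments of the $F^\flat$ and the resulting values of $\Sigma,\Delta$, in degrees and
rounded, are as follows.
\[
{\small\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|ccccccccc|rr}
s & x-1 & g_2 & f_3 & g_5 & 4x-1 & L_1 & L_2 & L_3 & L_4 & \Sigma & \Delta\\ \hline
0 &0&0&0&0&0&0&0&0&0& -300 & 60\\
1/3 &19.11&16.63&13.90&17.60&4.31&20.42&12.77&18.17&35.15& -157 & -18\\
1 &60&60&30&55.59&13.90&90&27.80&51.95&120& 127 & -180
\end{array}}
\]
By monotonicity, $-180^\circ<\theta_-<154^\circ$ and $\theta_+<94^\circ$. Also
$2\theta_+>-300^\circ-19^\circ$ for $s\le\frac13$, and $2\theta_+>-158^\circ-180^\circ$ for
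$s\ge\frac13$. So the two lifts stay on $10_2$ and $15_3$.

They leave the triple zero $W$ in opposite directions. A half turn about $W$ from the first
to the second raises $\arg\Phi$ from about $-26^\circ$ to about $514^\circ$. This crosses the
negative axis exactly once.
\end{proof}

\subsection{The monodromy}

\begin{proposition}\label{prop:mono}
The permutation $\beta_0$ of the sheets is the one in Proposition~\ref{prop:braid}.
\end{proposition}

\begin{proof}
By \eqref{eq:real} the cycle at $D_2$ is $(15_7,1_0,15_{-7},13_6,13_{-6})$. By
Lemma~\ref{lem:path1} and \eqref{eq:rules} we have $13_{-4}\to10_0\to13_4$, so the cycle at
$D_3$ is $(15_1,13_{-4},10_0,13_4,15_{-1})$. By symmetry the cycle at $D_1$ has the form
$(13_1,X,10_5,-X,13_{-1})$.

Apply \eqref{eq:rules} to $13_{-6}\to15_7$, to $15_1\to13_{-4}$, and to the two lemmas. This
gives the chains
\[
15_6\to13_{-5}\to15_2\to10_3,\qquad 10_2\to15_3,\qquad 13_3\to10_1,
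\]
and their three conjugates. Eight sheets are left over, namely
$15_{\pm4},15_{\pm5},13_{\pm2},10_{\pm4}$. The non-real zeros give two cycles of length five
and four of length three. So each of the six chains is closed to a cycle by a single
leftover sheet, and $\pm X$ are the other two.

Let $15_3\to Y\to10_2$. Then $10_1\to Y+1$, so $Y$ and $Y+1$ are both leftover sheets.
Hence $Y=15_4$ or $Y=15_{-5}$. In the second case \eqref{eq:rules} gives $15_{-6}\to15_4$,
while $10_1\to15_{-4}$ gives $15_4\to10_{-1}$. Then $15_4$ would close two chains, which is
impossible. So $Y=15_4$ and $10_1\to15_5\to13_3$. Now \eqref{eq:rules} gives
$13_2\to15_6$, whence $10_3\to13_2$, and finally $13_1\to10_4$.
\end{proof}

\section{The reduced Hurwitz curve}\label{sec:hur}

\begin{theorem}\label{thm:hur}
\begin{enumerate}
\item[(i)] There is an isomorphism $\CC\simeq C$ over $\Q$ under which $\nu=\Phi+2$.
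\item[(ii)] We have $\HH=\BB/\langle\varphi^2\rangle$ and $\Q(\HH)=\Q(C)(U)$, where $U^2=f_1$.
\item[(iii)] The rational points of $\HH$ with $\nu\ne2,\infty$ are the two points over $Q$.
\item[(iv)] Over these two points $\BB$ has residue field $\Q(\sqrt{-131})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Propositions~\ref{prop:braid} and~\ref{prop:mono} give an isomorphism over $\Qb$. An
automorphism of $C$ preserving $\Phi$ fixes the unique simple pole, so it is trivial. Hence
the isomorphism is unique, and so it is defined over $\Q$.

(ii) The four classes of elements of order $10$ are permuted simply transitively by the
power maps in $(\Z/10)^\times$. Those of order $13$ are permuted simply transitively by
$(\Z/13)^\times/\{1,3,9\}$, as their eigenvalues are $\lambda,\lambda^3,\lambda^9$. By
Lemma~\ref{lem:cusp} and Proposition~\ref{prop:braid}(b), the residue fields of $\BB$ over
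$P_{10}$ and $P_{13}$ are the quartic subfields of $\Q(\zeta_5)$ and $\Q(\zeta_{13})$. These
are
\begin{equation}\label{eq:quartic}
\Q\Bigl(\sqrt{-(5+2\sqrt5)}\Bigr)\qquad\text{and}\qquad\Q\Bigl(\sqrt{-(13+2\sqrt{13})}\Bigr).
\end{equation}
In particular $\Q(\BB)/\Q(C)$ is a cyclic field extension with group $\Out(G)$. The
involution $\iota$ is trivial on $C$, by the proof of (i). It is not trivial on $\BB$, by
Lemma~\ref{lem:cusp}. So $\iota=\varphi^2$ on $\BB$.

By Proposition~\ref{prop:braid}(a), the double cover $\HH\to C$ is unramified outside
$P_1$, hence everywhere. The $f_i$ are irreducible over $\Q$, so they account for all
rational $2$-torsion of the Jacobian. Thus every function in $\Q(C)$ with even divisor has
the form
\begin{equation}\label{eq:even}
\text{constant}\cdot j\cdot\text{square},\qquad j\in\{1,f_1,f_2,f_3\}.
\end{equation}
Modulo squares, these four $j$ have the leading coefficients $1,5,5,1$ at $P_{10}$, and the
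values $1,13,1,13$ at $P_{13}$. The residue fields of $\HH$ there are $\Q(\sqrt5)$ and
$\Q(\sqrt{13})$. This forces $j=f_1$, with a square constant.

(iii) On $\HH$ put $z=2x-1$, $X=5z^2$ and $Y=20zy/U$. Then
\[
(4y/U)^2=(5z^2-1)(z^2+3),\qquad Y^2=X(X-1)(X+15).
\]
The second curve is 15a3 in Cremona's tables \cite{Cr}. Its group of rational points is
$\Z/2\times\Z/4$, and its finite rational points have $X\in\{0,1,5,-3,-15\}$. The values
$z=0,\infty$ are impossible, since $-3$ and $5$ are not squares. So $x\in\{0,1\}$. Of the
four points $P_1,Z_0,Z_1,Q$, only $Q$ has $\nu\ne2,\infty$. Over it $U=\pm2$.

(iv) We have $f_1=(2x)^2+(x-1)^2$. By the description of cyclic quartic extensions
\cite[\S1.2]{Se}, it follows that
\[
\Q(\BB)=\Q(\HH)\bigl(\sqrt{r\,U(U+2x)}\bigr)\qquad\text{for some } r\in\Q(C).
\]
Since $(U+2x)(U-2x)=(x-1)^2$, the function $U(U+2x)$ has odd order exactly at the zeros of
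$U$. By Proposition~\ref{prop:braid}(a), $r$ has odd order at the two zeros of $f_1$ and at
the five simple zeros of $\Phi+4$, and even order at all other points except possibly
$P_1$. By parity its order at $P_1$ is odd.

The function $L_6=2y+(2x-1)f_1$ has norm $3(x-1)^2(4x-1)f_1$. It has a double zero at $Z_1$,
a simple zero at $(\frac14,\frac{13}{64})$, and the poles $3P_{10}+2P_{15}$. So
\[
r_0=(\Phi+4)(4x-1)L_6
\]
has odd order at the same eight points as $r$. By \eqref{eq:even}, and because $f_1$ is a
square on $\HH$, we may take $r=d\,j\,r_0$ with $d\in\Q^\times$ and $j\in\{1,f_2\}$.

At $P_{10}$ we have $\Phi\sim2^43^{-6}5^5x^{10}$ and $(4x-1)L_6\sim80x^4$. At $P_{13}$ we
have $L_1=1$, $L_2=-13$, $L_3/(4x-1)=2$ and $L_6=-\frac{13}{16}$. So $r_0$ has a square
leading coefficient at both points. The leading coefficient of $f_2$ is a square in the
residue field of $\HH$ at both points. That of $U(U+2x)$ is $5+2\sqrt5$, respectively
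$(13+2\sqrt{13})/16$. Comparison with \eqref{eq:quartic} shows that $-d$ is a square in
$\Q(\sqrt5)$ and in $\Q(\sqrt{13})$. So we may take $d=-1$.

The choice of $j$ does not matter, since $f_2(Q)=1$. At the point $U=2$ over $Q$, the value
of $r\,U(U+2x)$ is $-393\cdot24\cdot8\equiv-131$ modulo squares, by \eqref{eq:values}. The
other point has the same residue field, because $\BB\to C$ is Galois.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}[Shaska]\label{thm:main}
The field $\Q(t)$ has a regular Galois extension with group $U_3(4)$ whose branch points are
exactly the roots of $17371t^2+78732t+4854074$, with inertia of order two, and the roots of
$t^2+131$, with inertia of order three. Any regular $U_3(4)$-extension of $\Q(t)$ with
exactly four branch points, of orders $2,2,3,3$, is carried to it by an automorphism of
$\Q(t)$ over $\Q$. Consequently $\Q$ has infinitely many Galois extensions with group
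$U_3(4)$.
\end{theorem}

\begin{proof}
Since $\nu(Q)\ne\pm2$, the elements $\rho$ and $\rho\iota$ move $\chi$ at every point of
$\MM$ over $Q$. Also $\iota$ acts freely on the fibre of $\BB$ over $Q$. So $K$ acts freely
on the fibre of $\MM$ over $Q$.

\emph{Existence.} Let $\mathbf z$ be the four roots, labelled. The roots of two quadratics
$A_it^2+B_it+C_i$ with discriminants $\delta_i$ satisfy
\[
\frac{\nu+2}{\nu-2}=\frac{(B_1B_2-2A_1C_2-2A_2C_1)^2}{\delta_1\delta_2}.
\]
Here $\delta_1=-2^3\,7^2\,61^5$ and $\delta_2=-4\cdot131$, and the numerator is
$(2\cdot7\cdot5^2\cdot131\cdot311)^2$. By \eqref{eq:values}, $\nu(\mathbf z)=\nu(Q)$. So some
$m\in\MM(\Qb)$ over $Q$ is the point of a cover $X_0$ with branch points $\mathbf z$.

Let $\sigma\in\Gal(\Qb/\Q)$. Then $\sigma\mathbf z=\kappa\mathbf z$ for a unique
$\kappa\in K$. Since the image of $m$ in $\HH$ is rational, $\sigma m=\kappa'm$ for a unique
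$\kappa'\in K$. Both $\kappa$ and $\kappa'$ lie in $\langle\iota\rangle$ exactly when
$\sigma$ fixes $\chi(m)$. Both lie in $\langle\rho\rangle$ exactly when $\sigma$ fixes
$\sqrt{-131}$; for $\kappa'$ this is Theorem~\ref{thm:hur}(iv). Hence $\kappa=\kappa'$.

So $\sigma X_0$ and $X_0$, both labelled by $\sigma\mathbf z$, give the same point of $\MM$.
They are therefore isomorphic, and $X_0$ is defined over $\Q$.

\emph{Uniqueness.} Let $X$ be any cover over $\Q$, and label its branch points. The
conjugates of its point in $\MM$ are relabellings of that point. So $X$ gives a rational
point of $\HH$ with $\nu\ne2,\infty$, which lies over $Q$ by Theorem~\ref{thm:hur}(iii).
After we change the labels and the identification of the group with $G$, the point of $X$
is $m$. Thus $X\simeq\mu^*X_0$ for some $\mu\in\operatorname{PGL}_2(\Qb)$.

A M\"obius transformation which preserves $X_0$ relabels $\mathbf z$ by an element of $K$
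fixing $m$, so it is the identity. Hence $\mu$ is unique, and therefore rational. The
isomorphism is also unique, since $Z(G)=1$, so it too is defined over $\Q$.

The last assertion follows from Hilbert's irreducibility theorem.
\end{proof}

\section{How the equations were found}\label{sec:found}

The curve $C$ is the genus-two curve of \cite[Thm.~3.4]{Sh}. Its coordinate there is
$(40x+4)/(15x-11)$, and this substitution is what makes the coefficients small. The divisor
of $\Phi$ and the value $\Phi(Q)$ come from the same theorem and from \cite[\S7.1]{Sh}. The
factors $L_1,\dots,L_4$ express linear equivalences between the points of this divisor. The
function $L_5$ was obtained by interpolating \eqref{eq:belyi} at rational points of $C$.
The proofs above use only the printed formulas.

\end{document}
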